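# A short proof of the Döring–Savov theorem on potential measures of subordinators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döring and Savov proved, under suitable hypotheses, that the potential function of a subordinator with positive drift is $k+1$ times differentiable at $x$ exactly when $x$ is not a sum of at most $k$ atoms of the Lévy measure. We prove this by one binomial expansion of each term of the Neumann series, with no Fourier inversion and no induction. The proof removes their assumption on the Blumenthal–Getoor index and gives the size of the jump in the first derivative that fails to exist.

## 1. Results

Let $X$ be a subordinator with drift $\delta>0$ and Lévy measure $\Pi$ on $(0,\infty)$, so that $\int(1\wedge y)\,\Pi(dy)<\infty$. Write $\bar\Pi(y)=\Pi((y,\infty))$. Fix $q\ge0$ and set
$$U(x)=\int_0^\infty e^{-qt}\,\mathbb P(X_t\le x)\,dt .$$
We suppress $q$ from the notation, and $U^{(k)}$ denotes the $k$th derivative.

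For $G\subset(0,\infty)$, let $G_k$ be the set of positive numbers that are sums of at most $k$ elements of $G$, with repetitions allowed. In particular $G_0=\varnothing$.

**Theorem 1.** *Suppose that $\Pi=\Pi_1+\Pi_2$, where $\Pi_1$ is purely atomic, its set of atoms $G$ has no accumulation point in $(0,\infty)$, and $\bar\Pi_2\in C^\infty(0,\infty)$. Then, for $k\ge1$ and $x>0$,*
$$U\text{ is }k+1\text{ times differentiable at }x\quad\Longleftrightarrow\quad x\notin G_k .$$
*In particular, $U$ is infinitely differentiable at every $x>0$ that is not a finite sum of atoms. For a given $k$, the equivalence needs only $\bar\Pi_2\in C^{k-1}(0,\infty)$.*

Both implications follow from one formula. Define
$$m_k(x)=\sum_{y_1+\dots+y_k=x}\Pi(\{y_1\})\cdots\Pi(\{y_k\}),$$
where the sum runs over ordered $k$-tuples of atoms of $\Pi$.

**Theorem 2.** *Let $k\ge1$ and let $G$ be relatively closed in $(0,\infty)$. Suppose that $\Pi=\Pi_1+\Pi_2$ is a sum of nonnegative measures, with $\Pi_1$ carried by $G$ and $\bar\Pi_2\in C^{k-1}(0,\infty)$. If $x>0$ and $x\notin G_{k-1}$, then $U$ is $C^k$ near $x$, the function $U^{(k)}$ has finite right and left derivatives at $x$, and*
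$$\big(U^{(k)}\big)'_+(x)-\big(U^{(k)}\big)'_-(x)=\frac{m_k(x)}{\delta^{k+1}}. \tag{1}$$

*Proof of Theorem 1 from Theorem 2.* If $x\notin G_k$, then $x\notin G_{k-1}$ and $m_k(x)=0$, so $U^{(k+1)}(x)$ exists. If $x\in G_k$, take the least $j\le k$ with $x\in G_j$. Then $x\notin G_{j-1}$ and $m_j(x)>0$, so $U^{(j+1)}(x)$ does not exist. ∎

### Previous work

Theorem 1 is the main theorem of Döring and Savov [5, Theorem 3], and it contains their Theorems 1 and 2. They prove it under the additional assumption
$$\beta(\Pi):=\inf\Big\{\gamma>0:\int_0^1y^\gamma\,\Pi(dy)<\infty\Big\}<1, \tag{A}$$
which they call "probably dispensable" [5, §4.2]. They also note that $k$ derivatives of $\bar\Pi_2$ suffice [5, Remark 3].

Their proof is the only earlier one I know. It writes the tail of a Neumann series as a Laplace inversion integral. This requires a zero-free half-plane and decay estimates for oscillatory integrals, which is where (A) enters (their Lemmas 2–7). The remaining terms are handled by separate inductions for smooth, atomic and mixed convolutions (their Lemmas 8–10).

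The case $k=1$ of (1) is known without (A); see [5, Corollary 3], which builds on Kingman [7, Chapter 3] and Chan, Kyprianou and Savov [4]. The paper [4] also proves higher smoothness in the absence of atoms, under power bounds at the origin. For the closely related scale functions, Behme and Oechsler [1] give explicit formulas for derivatives when the Lévy measure is finite. Behme, Oechsler and Schilling [2] give further series expansions and smoothness results.

### What is new

The main contribution is the proof in Section 2, which treats all orders $k$, both implications and all terms of the series together. It also strengthens the result of [5]:

- Assumption (A) is removed.
- The jump formula (1) is obtained for every $k$.
- The measure $\Pi_1$ need not be atomic in Theorem 2, and $\bar\Pi_2\in C^{k-1}$ suffices.

The idea is to split the kernel at $\varepsilon/n$ in the $n$th term of the series. The $n$ small pieces together then reach no further than $\varepsilon$. Differentiating a large piece costs only a factor $O(n)$, and the geometric decay of the series absorbs any fixed power of $n$.

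The Neumann series is classical in this problem [4, 5, 7]. Exponential weights and the resolvent identity are standard for Volterra equations [6]. An $n$-dependent scale, namely $x/2^n$, appears in the first-derivative estimates of [4].

## 2. Proof of Theorem 2

Functions on $(0,\infty)$ are extended by zero to $\mathbb R$, and a function $f$ is identified with the measure $f(y)\,dy$. We write $D$ for the distributional derivative and $\delta_0$ for the unit mass at $0$. A zeroth convolution power is $\delta_0$.

### Step 0. The Neumann series

Put $h=q+\bar\Pi$ on $(0,\infty)$. This function is nonincreasing, and it is integrable near $0$ because $\int_0^1\bar\Pi(y)\,dy=\int(1\wedge y)\,\Pi(dy)$. Let $\hat h$ be its Laplace transform. The only probabilistic input is the Lévy–Khintchine formula [3, Chapter III]:
$$\mathbb E e^{-sX_t}=\exp\Big(-t\Big[\delta s+\int(1-e^{-sy})\,\Pi(dy)\Big]\Big),\qquad s>0 .$$
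With Fubini's theorem it gives
$$\int_{[0,\infty)} e^{-sy}\,dU(y)=\frac1{s\,(\delta+\hat h(s))}. \tag{2}$$
Replacing $(\delta,q,\Pi)$ by $(1,q/\delta,\Pi/\delta)$ multiplies both sides of (1) by $\delta$. We may therefore assume $\delta=1$.

Choose $\lambda>0$ with $\hat h(\lambda)\le\frac14$. The signed Radon measures on $[0,\infty)$ with finite norm
$$\|\mu\|=\int e^{-\lambda y}\,|\mu|(dy)$$
form a Banach algebra under convolution, and $\|h\|\le\frac14$. Whenever $\|f\|\le\frac14$, the inverse of $\delta_0+f$ is
$$R_f=\sum_{n\ge0}(-1)^nf^{*n}.$$
By (2) and uniqueness of Laplace transforms, $dU(y)=R_h([0,y])\,dy$. Hence $U$ is continuous and
$$D^2U=R_h. \tag{3}$$

### Step 1. Removing the smooth part

The set $F=G_{k-1}\cup\{0\}$ is closed, because $G\cup\{0\}$ is closed and bounded sums of nonnegative numbers have bounded summands. Since $x\notin F$, we can choose $\varepsilon>0$ with $(k+1)\varepsilon<\operatorname{dist}(x,F)$. Put
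$$I=(x-\varepsilon,x+\varepsilon),\qquad K=G\cup[0,\varepsilon].$$
Then
$$y_1+\dots+y_j+t\notin I\qquad\text{whenever } 0\le j<k,\quad y_1,\dots,y_j\in K,\quad t\in[0,\varepsilon], \tag{4}$$
because such a sum lies within $k\varepsilon$ of $F$.

Take a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,\varepsilon/2]$ and to $1$ on $[\varepsilon,\infty)$. On $(0,\infty)$ set
$$c=\chi\bar\Pi_2,\qquad g=h-c=q+\bar\Pi_1+(1-\chi)\bar\Pi_2 .$$
Then $0\le g\le h$, the function $g$ is nonincreasing on $(0,\infty)$, and $Dg=-\Pi_1$ on $(\varepsilon,\infty)$. Moreover,
$$R_g-R_h=R_g*R_h*c\ \in\ C^{k-1}(\mathbb R). \tag{5}$$
The identity holds because $c=(\delta_0+h)-(\delta_0+g)$. The regularity follows by differentiating under the integral: $c$ belongs to $C^{k-1}(\mathbb R)$ and vanishes on $(-\infty,0]$, while $R_g*R_h$ is a locally finite measure on $[0,\infty)$.

### Step 2. Differentiating $g^{*n}$

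Fix $n\ge1$ and write $g=a+b$, where
$$b=\min\{g,\ g(\varepsilon/n)\},\qquad a=g-b .$$
Both $a$ and $b$ lie between $0$ and $h$, so both have norm at most $\frac14$. The function $a$ vanishes outside $[0,\varepsilon/n]$.

The function $b$ jumps from $0$ to $g(\varepsilon/n)$ at the origin, and is nonincreasing and nonnegative afterwards. So $\nu=Db$ is a finite signed measure. Since $g$ is nonincreasing,
$$\|\nu\|\le2g(\varepsilon/n)\le Cn,\qquad\text{where } C=\frac2\varepsilon\int_0^\varepsilon g(y)\,dy .$$
On $(\varepsilon,\infty)$ we have $\nu=Dg=-\Pi_1$. In particular, $\nu$ is carried by $K$.

Now expand
$$g^{*n}=\sum_{j=0}^n\binom nj T_j,\qquad T_j=b^{*j}*a^{*(n-j)},$$
and let each derivative fall on a different factor $b$.

- **If $j<k$,** then $D^jT_j=\nu^{*j}*a^{*(n-j)}$. Since $a^{*(n-j)}$ is carried by $[0,\varepsilon]$, this measure vanishes on $I$ by (4). Hence $D^kT_j=0$ on $I$.
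- **If $j\ge k$,** then $D^kT_j=\nu^{*k}*b^{*(j-k)}*a^{*(n-j)}$ is a measure of norm at most $(Cn)^k4^{k-n}$. If $n>k$, it has no atoms, because at least one factor is a function.

Thus $D^kg^{*n}$ agrees on $I$ with the measure $\mu_n=\sum_{j=k}^n\binom njD^kT_j$, and
$$\|\mu_n\|\le2^n(Cn)^k4^{k-n}=(4Cn)^k\,2^{-n}. \tag{6}$$

The measure $\mu_n$ is zero for $n<k$ and has no atoms for $n>k$. For $n=k$ it equals $\nu^{*k}$, so
$$\mu_k(\{x\})=\sum_{y_1+\dots+y_k=x}\nu(\{y_1\})\cdots\nu(\{y_k\})=(-1)^km_k(x). \tag{7}$$
To check the last equality, note that $\Pi_2$ has no atoms, so the atoms of both $\nu$ and $\Pi$ lie in $K$. By (4), any $k$ points of $K$ with sum $x$ all exceed $\varepsilon$. For $y>\varepsilon$ we have $\nu(\{y\})=-\Pi(\{y\})$.

### Step 3. Summing

By (6), the series $\mu=\sum_{n\ge1}(-1)^n\mu_n$ converges in norm. By (7), $\mu(\{x\})=m_k(x)$.

The series for $R_g$ converges in norm, hence in the sense of distributions, so it may be differentiated term by term. Its first term $\delta_0$ vanishes on $I$. Therefore $D^kR_g=\mu$ on $I$.

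By (3) and (5), it follows that $D^{k+1}U=D^{k-1}R_h$ is given on $I$ by a function of the form
$$f(y)=\mu([0,y])+\text{a continuous function of }y .$$
Since $U$ is continuous, it coincides everywhere on $I$ with a $(k+1)$-fold primitive of $f$. Hence $U\in C^k(I)$ and
$$U^{(k)}(y)=U^{(k)}(x)+\int_x^yf(z)\,dz,\qquad y\in I .$$
The right and left derivatives of $U^{(k)}$ at $x$ are therefore $f(x+)$ and $f(x-)$. Their difference is $\mu(\{x\})=m_k(x)$, which proves (1). ∎

## 3. Two examples

**A check of the formula.** Let $\delta=1$ and $q=0$, and let $\Pi$ be the unit mass at $1$. By [5, Example 1],
$$U'(x)=\sum_{0\le i\le x}\frac{(x-i)^i}{i!}\,e^{-(x-i)} .$$
The $k$th derivative of this function jumps by $1=m_k(k)$ at $x=k$, in agreement with (1).

**A case not covered by (A).** Let $\Pi$ have mass $(\log j)^{-2}$ at $1/j$ for each $j\ge2$. The series $\sum_j j^{-\gamma}(\log j)^{-2}$ converges for $\gamma=1$ and diverges for $\gamma<1$, so $\Pi$ is the Lévy measure of a subordinator and $\beta(\Pi)=1$. The finite sums of its atoms are exactly the positive rationals. By Theorem 1, for every $\delta>0$ and $q\ge0$, the function $U$ is infinitely differentiable at $x>0$ if and only if $x$ is irrational.
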